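# A two-sided method for checking consistency between diffraction data and partial radial distribution functions: the sharp convergence rate of Reverse Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partial radial distribution functions can be checked against diffraction data by fitting both with Reverse Monte Carlo (RMC). A good fit supplies a model, but a poor fit may only mean that the calculation has stalled. We determine how long it must run before its result can be trusted. We consider RMC with $N$ molecules, in which a fixed fraction of the trial moves are jumps across the box. Over $t$ sweeps, the mean square distance between the fitted curves and a unique infinite-system limit is at most $C[(\log t)^{-1/2}+N^{-1/8}]$, with probability at least $1-e^{-N}$. This holds for consistent and inconsistent data, with no assumption on mixing or on the absence of phase transitions. The exponent $1/2$ is optimal, so the worst-case number of sweeps for squared accuracy $\varepsilon$ is $\exp\Theta(\varepsilon^{-2})$. The residual of the fit then bounds from below the misfit of every liquid of given excess entropy, and the error of an individual data set. All results are analytical.

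## 1. Introduction

A diffraction experiment on a multicomponent liquid yields a total scattering structure factor (TSSF),

$$F(Q)=4\pi\rho_0\sum_{i,j}c_ic_jb_ib_j\int r^2\,[g_{ij}(r)-1]\,\frac{\sin Qr}{Qr}\,dr .\tag{1.1}$$

Here $\rho_0$ is the atomic density, $c_i$ are concentrations, $b_i$ are scattering amplitudes and $g_{ij}$ are the partial radial distribution functions (PRDFs). Published PRDFs are inferred from a few such mixtures. One therefore has to ask whether any arrangement of molecules reproduces the PRDFs and the TSSFs together.

Steinczinger and Pusztai [1], building on [2], proposed to decide this by fitting all the curves at once with RMC [3]. For water, the goodness-of-fit value of the O–O PRDF rose from 4.03% to 8.79% when X-ray data were added. They interpreted the rise as an inconsistency. Later work applied the scheme to interaction potentials [4] and to newer neutron data [5]. The inference needs an assumption, however: the run must have come close to what a longer run in a larger box would achieve.

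Existing theory covers parts of this question. Realizability of pair correlations is characterized by infinite families of inequalities [6], which give no running time. Ensembles restrained by data are related to maximum entropy at equilibrium [7]. A slowly mixing Markov chain can reach local equilibrium long before global equilibrium [8–10], and convexity gives convergence for mean-field Langevin dynamics [11]. We know of no published convergence rate for RMC that is uniform in the box size.

In this work we find the optimal such rate and use it to make the test of [1] valid in both directions. The proofs draw on the local equilibrium method of [9] and on canonical paths [12]. One step is a continuum analogue of the surface-order relaxation bound for conservative lattice dynamics [13]. The lower bound uses the droplet mechanism of Schonmann [14] and contours of the Peierls–Ruelle type [15, 16].

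## 2. Reverse Monte Carlo modelling

We choose the unit of length so that the molecular density is 1. The periodic box has side $L$ and contains $N=L^3$ molecules of one kind, with any number of atomic species. A molecule has a centre $x$ and an internal state $\omega$ (orientation and conformation) with reference probability law $\nu$. Put $\beta=dx\,\nu(d\omega)$. A configuration is *allowed* if its centres are at least $d$ apart, where

$$\tfrac{4\pi}{3}d^3\le\tfrac1{10}.\tag{2.1}$$

For ambient water this permits $d\le0.89$ Å. Larger closest-approach distances enter through the data, as PRDF values equal to zero.

A histogram bin of a PRDF is a sum over molecules and pairs of molecules. So is a value of (1.1), when the integral is cut at a fixed distance and the measured curve is convoluted to match. We absorb constants and relative weights, and collect the input values in a vector $y\in\mathbb R^M$. The calculated values are

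$$\Phi(X)=\frac{T(X)}N,\qquad T(X)=\sum_i\varphi_1(\omega_i)+\sum_{i<j}\varphi_2(x_i-x_j,\omega_i,\omega_j).$$

The kernels are bounded and measurable. The kernel $\varphi_2$ is symmetric under exchange of the molecules and vanishes at separations $\ge R$, where $d\le R<L/2$. The cost function is

$$\chi^2(X)=N\lambda\,|\Phi(X)-y|^2 .$$

The factor $N$ makes the cost of a single move of order one. By rescaling, we may assume $|\varphi_1|,|\varphi_2|,|y|\le1$ and $\lambda\ge1$.

The algorithm is the following.

1. Draw an allowed starting configuration. With the molecules labelled at random, its law must have density at most $e^{s_0N}$ relative to independent molecules of law $\beta/N$. Random starts qualify, as do crystals with a fixed amount of noise in all coordinates.
2. Choose a molecule at random.
3. With probability $\kappa>0$, draw its new position and state from $\beta/N$. Otherwise use any fixed $\beta$-symmetric proposal, such as a small displacement and rotation.
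4. Reject the move if the result is not allowed. Otherwise accept it with probability $\min(1,e^{-\Delta\chi^2})$.
5. Return to step 2.

Moves are attempted at the times of a Poisson process of rate $N$, so that $t$ counts sweeps. The process $X_t$ is reversible for the law $\pi\propto e^{-\chi^2}\beta^N$ on allowed configurations.

We next define the limit of the fit. A *structure* $P$ is a translation-invariant law on allowed configurations in $\mathbb R^3$, with density 1. Let $z(P)$ be its mean of $T$ per unit volume. Let $\Pi$ be the Poisson process of intensity $\beta$, and let KL denote relative entropy. The entropy deficit is

$$s(P)=\sup_{\text{cubes }\Lambda}\frac{\mathrm{KL}(P_\Lambda|\Pi_\Lambda)}{|\Lambda|}\ge0 .$$

It is convex in $P$. By superadditivity it is also the limit over large cubes [17]. For a classical liquid of rigid molecules, $s(P)$ is minus the excess entropy per molecule, in units of $k_B$.

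Let $\mathcal K$ be the closure of the set of pairs $(z(P),s)$ with $s(P)\le s<\infty$. It is convex, and non-empty by the construction in section 3.2. Its $z$-coordinates are bounded. Hence $\lambda|z-y|^2+s$ has a unique minimizer $(z^*,s^*)$ on $\mathcal K$. We call $z^*$ the *limiting fit*. With $u^*=2\lambda(z^*-y)$, the minimum condition is

$$u^*\cdot(z-z^*)+s-s^*\ge0\qquad\text{for all }(z,s)\in\mathcal K.\tag{2.2}$$

The function $f(u)=\inf_P[u\cdot z(P)+s(P)]$ therefore satisfies $f(u^*)=u^*\cdot z^*+s^*$ and

$$f(u)-f(u^*)\le(u-u^*)\cdot z^* .\tag{2.3}$$

Unless stated otherwise, the constants $C,c>0$ depend only on $d,R,\kappa,s_0$.

## 3. Results and discussion

### 3.1. The convergence rate and the consistency test

**Theorem 1.** For all kernels, data, $\lambda$, $N$ and $t\ge2$, with probability at least $1-e^{-N}$,

$$\frac1t\int_0^t|\Phi(X_\tau)-z^*|^2\,d\tau\ \le\ \varepsilon:=C\left[\left(\frac{\lambda}{\log t}\right)^{1/2}+N^{-1/8}\right].\tag{3.1}$$

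**Theorem 2.** Given $d$, there are constants $R,\lambda,s_0,c,C$ and an integer $a$ such that, for every small $\varepsilon>0$, some kernels and data with $M=2$ have the following property. Suppose $L$ is a multiple of $a$ and $C\varepsilon^{-6}\le N\le e^{c\varepsilon^{-2}}$. Then there is a start as in step 1 such that, for each $t\le e^{c\varepsilon^{-2}}$, the left side of (3.1) is at least $\varepsilon$ with probability at least $3/4$. This holds for every choice of proposals in step 3.

The range of $N$ in Theorem 2 includes boxes for which the term $N^{-1/8}$ is much smaller than $\varepsilon$. The two theorems thus fix the worst-case number of sweeps at $\exp\Theta(\varepsilon^{-2})$.

Let $r=t^{-1}\int_0^t(\Phi(X_\tau)-y)\,d\tau$ be the mean residual of the run.

**Corollary 3.** On the event (3.1),

$$\inf_{P:\,s(P)<\infty}|z(P)-y|\le|r|+\sqrt\varepsilon,\tag{3.2}$$

and every structure $P$ satisfies

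$$r\cdot(z(P)-y)\ge|r|^2-\frac{s(P)}{2\lambda}-C\sqrt\varepsilon .\tag{3.3}$$

In particular, $|z(P)-y|^2\ge|r|^2-s(P)/\lambda-2C\sqrt\varepsilon$.

*Proof.* Put $r^*=z^*-y$. Jensen's inequality gives $|r-r^*|\le\sqrt\varepsilon$. Since $z^*$ is a limit of vectors $z(P)$ with finite $s(P)$, we get (3.2). By (2.2), $r^*\cdot(z(P)-y)\ge|r^*|^2-s(P)/(2\lambda)$. All these vectors are bounded, so replacing $r^*$ by $r$ gives (3.3). The last assertion follows from $|e|^2\ge2r\cdot e-|r|^2$ with $e=z(P)-y$. ∎

A small residual therefore establishes consistency. A large residual excludes all liquids whose entropy deficit is at most a given $S$, and the allowance $S/\lambda$ can be made as small as desired.

The corollary also makes the reasoning of [1] about the O–O PRDF quantitative. Split $r$ into blocks $r_k$, one for each input curve. Suppose the true liquid has $s\le S$, and let $e_k$ be the norm of the error of curve $k$. Applying Cauchy–Schwarz to (3.3) gives

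$$|r_{\rm OO}|\,e_{\rm OO}\ \ge\ |r|^2-\frac S{2\lambda}-C\sqrt\varepsilon-\sum_{k\ne\rm OO}|r_k|\,e_k .$$

Upper bounds on the errors of the other curves thus give a lower bound on the error of the O–O curve.

To prove Theorem 1, we show that a random group of cubes of side $\ell$ relaxes in $e^{C\lambda\ell^2}$ sweeps. Such a group determines the limiting fit up to a squared error $C/\ell$. In sections 3.2–3.4, $\ell$ exceeds a sufficiently large constant.

### 3.2. Free energy of a group of cubes

Let $G$ consist of $m\ge\ell^2$ cubes of side $\ell$, at mutual distances at least $R$. Put $V=m\ell^3$, and let $T_G$ be the value of $T$ for the molecules in $G$. For a law $\mu$ on allowed configurations in $G$, set

$$\mathcal I_u(\mu)=u\cdot\mathbb E_\mu T_G+\mathrm{KL}(\mu|\Pi_G).$$

By the Gibbs variational principle, its minimum over laws with exactly $n$ molecules is

$$\mathcal F_\ell(n,u)=-\log\left(\frac{e^{-V}}{n!}\int_{\rm allowed}e^{-u\cdot T_G}\,d\beta^n\right).$$

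**Lemma 4.** If $|u|\le C\lambda$ and $|n-V|\le V/2$, then

$$|\mathcal F_\ell(n,u)-Vf(u)|\le C'\lambda\,(V/\ell+|n-V|).$$

*Proof.* Write $\mathcal F(n)$ for $\mathcal F_\ell(n,u)$. If $n\le3V$, then by (2.1) a volume between $0.7V$ and $V$ is free for one more molecule. Inserting it changes $T_G$ by at most $C$. Hence $\mathcal F(n)\le C\lambda V$ for $n\le3V$, and

$$|\mathcal F(n+1)-\mathcal F(n)|\le C\lambda\qquad\text{for }V/2\le n\le3V.$$

Also $\mathcal F(n)\ge-C\lambda V$ for all $n$. It therefore suffices to treat $n_0=\lfloor V\rfloor$. The same bounds show that

$$\mathcal F(n)\ge\mathcal F(n_0)-C\lambda(1+|n-V|)\qquad\text{for all }n.\tag{3.4}$$

For the upper bound, take any structure $P$. Let $\mu$ consist of $m$ independent copies of its restriction to a cube. Then

$$\mathcal I_u(\mu)\le V[u\cdot z(P)+s(P)]+C\lambda V/\ell .$$

The number $n$ of molecules under $\mu$ takes at most $CV$ values. Conditioning on it gives $\mathcal I_u(\mu)\ge\mathbb E\mathcal F(n)-\log(CV)$. Moreover, $\mathbb E|n-V|\le C\sqrt m\,\ell^3\le CV/\ell$. Using (3.4) and minimizing over $P$, we obtain $\mathcal F(n_0)\le Vf(u)+C\lambda V/\ell$.

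For the lower bound, pad each cube to side $\ell+R$ and join the cubes in a row of volume $V'=m(\ell+R)^3$. Tile space with such rows. Independently in each row, choose $n\in\{\lfloor V'\rfloor,\lfloor V'\rfloor+1\}$ with mean $V'$, and fill the cubes according to the minimizer for $\mathcal F(n)$. A uniform random translation then gives a structure $P$.

The empty padding adds $V'-V$ to the relative entropy of a row. Convexity of KL, and its additivity over independent rows, give

$$V'f(u)\le V'[u\cdot z(P)+s(P)]\le\mathbb E\mathcal F(n)+V'-V .$$

In particular $|f(u)|\le C\lambda$. Since $V'-V\le CV/\ell$, it follows that $Vf(u)\le\mathcal F(n_0)+C\lambda V/\ell$. ∎

### 3.3. Relaxation of a group at fixed number of molecules

Assume that $N\ge\ell^8$ and that $L/(\ell+R)$ is an integer. Place $K$ cubes of side $\ell$ on a grid of spacing $\ell+R$ in the box. A *group* $G$ is a union of $m=\lceil\ell^2\rceil$ of them, so $V\le2\ell^5$.

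Fix the molecules outside $G$. This fixes the number $n$ inside. Write $T=T_{\rm out}+T_G+T_\partial$, where $T_\partial$ contains the pairs across the boundary of $G$. Then

$$\chi^2=\text{const}+u\cdot(T_G+T_\partial)+W,\qquad u=2\lambda(T_{\rm out}/N-y),\tag{3.5}$$

with

$$|u|\le C\lambda,\qquad|T_\partial|\le CV/\ell,\qquad0\le W\le C\lambda V^2/N\le C\lambda\ell^2 .$$

Let $q$ be the conditional law of the molecules in $G$ under $\pi$.

Let $\psi$ be a bounded function of the unlabelled configuration. Denote by $\bar\psi(Y)$ its $\pi$-mean given that $N-1$ of the molecules form $Y$. Define

$$\Gamma_G(X)=\sum_{\xi\in X\text{ in }G}\big[\psi(X)-\bar\psi(X\setminus\xi)\big]^2 .$$

Let $\Gamma$ be the same sum over all molecules. If allowed configurations $X,\tilde X$ differ by a move of one molecule within $G$, then

$$|\psi(X)-\psi(\tilde X)|\le\Gamma_G(X)^{1/2}+\Gamma_G(\tilde X)^{1/2}.\tag{3.6}$$

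**Lemma 5.** If $|n-V|\le V/8$, then $\mathrm{Var}_q\psi\le e^{C\lambda\ell^2}\,\mathbb E_q\Gamma_G$.

The exponent is the area of one cross-section of a cube, although the group has volume of order $\ell^5$. To obtain it, we pass between two configurations through hybrids that have only two interfaces and the correct number of molecules.

We use the mountain climbing theorem [18]. Let $h_1,h_2:[0,1]\to[0,1]$ be continuous and piecewise linear, with $h_i(0)=0$ and $h_i(1)=1$. Then there are continuous $\gamma_1,\gamma_2:[0,1]\to[0,1]$, with $\gamma_i(0)=0$ and $\gamma_i(1)=1$, such that $h_1\circ\gamma_1=h_2\circ\gamma_2$.

*Proof of Lemma 5.* Write $\lesssim$ for inequality up to a factor $e^{C\lambda\ell^2}$. Omitting $W$ changes the density of $q$ by at most such a factor in either direction. We may therefore assume $W=0$.

*Step 1: windows.* Cut each cube into equal parallel slabs of thickness between $R$ and $2R$, grouped into runs of $j_0$ consecutive slabs. Call these runs *reservoirs*. Number all $J\le C\ell^3$ slabs cyclically, cube after cube. Molecules in non-consecutive slabs neither overlap nor interact.

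A slab holds at most $C\ell^2$ molecules. We can therefore choose the constant $j_0$ so that, for each reservoir $B$:

- eight slabs hold at most $|B|/4$ molecules;
- the points of $B$ within distance $d$ of its boundary have volume at most $|B|/20$.

A *window* $D$ is a reservoir $B$ together with at most four further slabs, so $|D|\le C\ell^2$. Call a configuration $Y$ in $G\setminus D$ *regular* if it is allowed together with the outside molecules and

$$0\le k:=n-|Y|\le\tfrac52|B| .$$

Let $w(Y)=e^{-u\cdot(T_G+T_\partial)(Y)}$, set to zero if $Y$ is not allowed with the outside molecules. Let $Z$ be the normalization of $q$ relative to $\Pi_G$. Let $p_D$ be the density of $X_{G\setminus D}$ relative to $\Pi_{G\setminus D}$. Then

$$p_D(Y)\lesssim w(Y)/Z\ \text{ for all }Y,\qquad w(Y)/Z\lesssim p_D(Y)\ \text{ for regular }Y.\tag{3.7}$$

Indeed, filling $D$ changes the exponent by at most $C\lambda\ell^2$. The factor $|D|^k/k!$ is at most $e^{|D|}$. For regular $Y$, each of the $k$ molecules has volume at least $|B|/5$ available in $B$, and $(|B|/5)^k/k!\ge c^k$.

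*Step 2: a single window.* For regular $Y$ we claim

$$\mathrm{Var}_q(\psi\mid X_{G\setminus D}=Y)\lesssim\mathbb E_q(\Gamma_G\mid X_{G\setminus D}=Y).\tag{3.8}$$

Let $\beta_D$ be the normalized restriction of $\beta$ to $D$. On allowed fillings, the conditional law has density between $e^{-C\lambda\ell^2}$ and $e^{C\lambda\ell^2}$ relative to $\beta_D^k$.

Given allowed fillings $\xi,\xi'$, choose an intermediate filling $\eta$ one molecule at a time. Each molecule is placed in $B$, at distance at least $d$ from $\partial B$, from $\xi$, from $\xi'$ and from its predecessors. The available volume is always at least

$$|B|\left(1-\tfrac1{20}-3\cdot\tfrac52\cdot\tfrac1{10}\right)=|B|/5 .$$

These $\eta$ therefore have $\beta_D^k$-measure at least $c^k$.

Move the molecules one by one from $\xi$ to $\eta$, and then to $\xi'$. All $2k+1$ states on this path are allowed. By (3.6), $[\psi(\xi)-\psi(\xi')]^2$ is at most $4(2k+1)$ times the sum of $\Gamma_G$ over these states. If $\xi,\eta,\xi'$ are independent with law $\beta_D^k$, each state also has law $\beta_D^k$. Integrating over the triples for which the path was constructed proves (3.8).

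*Step 3: balanced hybrids.* Let $X,X'$ be independent with law $q$, and let $n_j,n_j'$ be their counts in slab $j$. By averaging, some reservoir $B$ holds at most $2n|B|/V\le\frac94|B|$ molecules of $X$ and $X'$ together.

Represent slab $j$ by $[j-1,j]$ on a circle of length $J$. Let $h$ be continuous on the circle and linear on each slab, with increment $n_j-n'_j$. This is possible because the increments sum to zero.

Apply the mountain climbing theorem to the two arcs from a minimum of $h$ to a maximum. We obtain a continuously varying arc $I$, which starts as a point, ends as the full circle, and always has equal values of $h$ at its two ends. If $h$ is constant, any growing arc has these properties. With $\theta_j=|I\cap[j-1,j]|$, we have

$$\sum_j[\theta_jn_j'+(1-\theta_j)n_j]=n .\tag{3.9}$$

Let $D$ consist of $B$ and a slab containing each end of $I$. Every other slab lies wholly inside or wholly outside $I$. An inside slab and an outside slab are never consecutive. Define $Y$ on $G\setminus D$ to equal $X'$ on the inside slabs and $X$ on the outside slabs. Define $\bar Y$ by the opposite choice. Both are allowed, and

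$$w(Y)\,w(\bar Y)=w(X_{G\setminus D})\,w(X'_{G\setminus D}).\tag{3.10}$$

By (3.9), $n-|Y|$ is the part of that sum coming from $D$. It therefore lies between $0$ and $\frac94|B|+\frac14|B|$. So $Y$ is regular, and likewise $\bar Y$. The same argument applies to their restrictions to the complement of any larger window with reservoir $B$.

The *label* of this hybrid consists of $D$ and the set of inside slabs. There are at most $4J^3$ labels. Sample the motion of $I$ so finely that successive arcs differ by length less than 1, and erase loops in the sequence of labels. Successive hybrids, with windows $D$ and $D'$, then agree off the window $D^+=D\cup D'$. The first hybrid equals $X$ off its window, and the last equals $X'$ off its window.

*Step 4: summation.* For a fixed label, the exchange

$$(X_{G\setminus D},X'_{G\setminus D})\mapsto(Y,\bar Y)$$

preserves the product of the Poisson measures. By (3.7) and (3.10), the density of $(Y,\bar Y)$ is $\lesssim p_D(Y)p_D(\bar Y)$ wherever both are regular. On this event, the law of $Y$ is therefore $\lesssim$ the law of $X_{G\setminus D}$.

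Put $\psi_D(Y)=\mathbb E_q(\psi\mid X_{G\setminus D}=Y)$. Expand $\psi(X)-\psi(X')$ as a telescoping sum along the hybrids, inserting $\psi_{D^+}$ between successive terms. Apart from the two end terms, each summand has the form $\pm[\psi_D(Y)-\psi_{D^+}(Y_{G\setminus D^+})]$.

Fix a pair of labels. On the event that this pair is used, the mean square of such a summand is

$$\lesssim\mathbb E_q\big[\mathrm{Var}_q(\psi\mid X_{G\setminus D^+});\ X_{G\setminus D^+}\text{ regular}\big]\lesssim\mathbb E_q\Gamma_G .$$

Here we used the comparison of laws above, conditional Jensen and (3.8). The end terms are bounded directly by (3.8). The number of summands and the number of pairs of labels are polynomial in $\ell$. Cauchy–Schwarz now gives $\mathbb E[\psi(X)-\psi(X')]^2\lesssim\mathbb E_q\Gamma_G$. ∎

### 3.4. Proof of Theorem 1

Define the bounded function

$$\Delta_G=(T_{\rm out}/N-z^*)\cdot(T_G/V-z^*).$$

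Choose $G$ uniformly among the groups, and write $\mathbb E_G$ for the average. For every allowed $X$ we have $\mathbb E_GT_G/V=\Phi+O(1/\ell)$ and $T_{\rm out}/N=\Phi+O(1/\ell)$. Also, $n$ is a sum of $m$ counts, each at most $C\ell^3$, sampled without replacement. Its mean is $V(1+O(1/\ell))$. Consequently,

$$|\Phi-z^*|^2\le\mathbb E_G\Delta_G+C/\ell,\qquad\mathbb E_G|n-V|\le CV/\ell .\tag{3.11}$$

Fix $G$ and the outside molecules, with $|n-V|\le V/8$. Put $\mathrm{err}=C\lambda(V/\ell+|n-V|)$. By (3.5), $q$ minimizes $\mathcal I_u+\mathbb E[u\cdot T_\partial+W]$ among laws of $n$ molecules compatible with the outside.

As a competitor, take the minimizer for the concentric cubes of side $\ell-2R$. It is compatible with every outside configuration. Lemma 4 then gives

$$\mathcal I_u(q)\le Vf(u)+\mathrm{err},\qquad\mathcal I_{u^*}(q)\ge\mathcal F_\ell(n,u^*)\ge Vf(u^*)-\mathrm{err}.$$

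Subtract these inequalities and use (2.3). Since $u-u^*=2\lambda(T_{\rm out}/N-z^*)$, we find

$$\mathbb E_q\Delta_G\le C(1/\ell+|n-V|/V).$$

Boundedness of $\Delta_G$ implies

$$\mathbb E_q[(\Delta_G-\mathbb E_q\Delta_G)\psi^2]\le C(\mathrm{Var}_q\psi\cdot\mathbb E_q\psi^2)^{1/2}\le\frac C\ell\,\mathbb E_q\psi^2+C\ell\,\mathrm{Var}_q\psi .$$

With Lemma 5, this yields

$$\mathbb E_q[\Delta_G\psi^2]\le C\left(\frac1\ell+\frac{|n-V|}V\right)\mathbb E_q\psi^2+e^{C\lambda\ell^2}\,\mathbb E_q\Gamma_G .\tag{3.12}$$

For $|n-V|>V/8$, (3.12) holds simply because $\Delta_G$ is bounded.

Let $\mathcal E$ be the Dirichlet form of RMC. A single move changes $\chi^2$ by at most $C\lambda$, and at least $9/10$ of the box is free. Hence the conditional law of one molecule has density at most $e^{C\lambda}$ relative to $\beta/N$. Allowed jumps occur with rate at least $\kappa e^{-C\lambda}\beta/N$. Jensen's inequality therefore gives

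$$\mathbb E_\pi\Gamma\le e^{C\lambda}\mathcal E(\psi).$$

Furthermore, $\mathbb E_G\Gamma_G\le(m/K)\Gamma\le C\ell^5\Gamma/N$. Integrate (3.12) over the outside molecules, average over $G$ and use (3.11). Whenever $\mathbb E_\pi\psi^2=1$, we obtain

$$\mathbb E_\pi\big[|\Phi-z^*|^2\psi^2\big]\le\frac{C_1}\ell+\frac\Theta N\,\mathcal E(\psi),\qquad\Theta=e^{C\lambda\ell^2}.\tag{3.13}$$

For a bounded function $v$, the Feynman–Kac formula and the spectral theorem give (see [19, Appendix 1])

$$\mathbb E_\pi\exp\int_0^tv(X_\tau)\,d\tau\le\exp\Big(t\sup_{\mathbb E_\pi\psi^2=1}\big[\mathbb E_\pi v\psi^2-\mathcal E(\psi)\big]\Big).$$

Take $v=(N/\Theta)(|\Phi-z^*|^2-C_1/\ell)$. By (3.13), the right side is at most 1.

Since $0\le\chi^2\le C\lambda N$, the starting law is at most $e^{(s_0+C\lambda)N}\pi$. Markov's inequality shows that, with probability at least $1-e^{-N}$,

$$\frac1t\int_0^t|\Phi(X_\tau)-z^*|^2d\tau\le\frac{C_1}\ell+\frac{(s_0+C\lambda+1)\,\Theta}t .$$

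Finally, put $\ell_1=\min\{c(\log t/\lambda)^{1/2},N^{1/8}\}$. If $\ell_1$ is below a fixed constant, (3.1) is trivial. Otherwise choose $\ell\in[\ell_1/2,\ell_1]$ with $L/(\ell+R)$ an integer. For small $c$, the last term above is at most $1/\ell$. This proves (3.1). ∎

### 3.5. Proof of Theorem 2

*The example.* Let $\omega=\pm1$ with equal reference weights. Divide the box into cubic *cells* of side $a$, and put $R=4a$. A cell holds at most $b\le C_da^3$ molecules, where $C_d$ depends only on $d$. For small $\delta>0$, take

$$\varphi_1=(0,\delta\omega),\qquad\varphi_2=\big(\mathbf 1[\omega\ne\omega',\,|x|<R],\,0\big),\qquad y=(-\tfrac12,\delta).$$

Let $U$ count the pairs of unlike molecules closer than $R$, and let $\bar\omega$ be the mean sign. Then

$$\chi^2=\lambda U^2/N+\lambda U+N\lambda\delta^2(\bar\omega-1)^2+\text{const}.\tag{3.14}$$

Reversing all signs preserves $s$ and $z_1$, and reverses $z_2$. Hence $z_2^*\ge0$. We show that a state with mostly negative signs persists. We will fix $a$, then $\lambda$, and put

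$$A_1=\lfloor(16\lambda b\delta^2)^{-2}\rfloor,\qquad A=\lfloor A_1/6000\rfloor .$$

Assume $L/a\ge100A_1$.

*Contours.* Distances between cells are taken in the maximum norm, and neighbours are at distance 1. Molecules in neighbouring cells interact. Molecules in cells at distance greater than 4 do not.

A cell is *pure* if it is non-empty and all its molecules have one sign. It is *correct* if all cells within distance 4 are pure with the same sign. *Contours* are the connected components of the set of incorrect cells. We consider only configurations whose contours have at most $A_1$ cells.

The complement of a contour $\gamma$ has one exterior component. The other components, together with $\gamma$, form its *hull*. Each coordinate projection of the hull is contained in that of $\gamma$. By the Loomis–Whitney inequality, the hull has at most $|\gamma|^{3/2}$ cells.

In each component of the complement, the cells adjacent to $\gamma$ form a connected set. This is the boundary connectivity lemma of [20], applied to the 26-neighbour graph, whose cycles are generated by triangles. These cells are correct, so they share a sign, which we assign to the component. Every cell of the component within distance 4 of $\gamma$ is pure with this sign. To see this, follow a shortest path from the cell towards $\gamma$, and use the correctness of the last cell before $\gamma$.

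For a correct cell, multiply its sign by $-1$ for each contour whose component containing the cell has sign opposite to that contour's exterior. The result is unchanged on stepping to a correct neighbour, and on crossing a contour. It is thus the same for all correct cells, and we call it the *background*.

A correct cell outside all hulls has the background sign. A modification within a box of side $A_1$ cells preserves the background, provided contours have at most $A_1$ cells before and after. Indeed, the background can be computed at a correct cell farther than $2A_1+5$ from that box.

Let $\mathcal R_k$ be the set of allowed configurations with negative background and all contours of size at most $k$. One move alters correctness only in two blocks of $9^3$ cells. Starting from $\mathcal R_A$, it produces contours of size at most $2\cdot11^3(A+1)\le A_1$. Treating the removal and the insertion separately shows that the move ends in $\mathcal R_{A_1}$.

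*The contour estimate.* We claim that

$$\pi(\gamma\text{ is a contour}\mid\mathcal R_{A_1})\le e^{-\zeta|\gamma|},\tag{3.15}$$

where $\zeta\to\infty$ as $a\to\infty$, provided $\lambda$ is large enough in terms of $a$.

Put $n=|\gamma|\le A_1$. Specify for each cell of $\gamma$ whether it is empty, mixed, pure positive or pure negative. There are at most $4^n$ choices, and each determines the signs of the components. Let $k_0$ cells be empty and $k_1$ be mixed. Let $U_\gamma$ count the interacting unlike pairs with a member in $\gamma$.

Within distance 4 of each cell of $\gamma$, there is an empty cell or an unlike pair in equal or neighbouring cells. The cells within distance 4 of this whole defect form a connected set of incorrect cells. So the defect lies in $\gamma$. Therefore

$$U_\gamma\ge\max(k_1,\ n/729-k_0).\tag{3.16}$$

We erase $\gamma$ in two operations.

1. Give all molecules in $\gamma$ the exterior sign, and reverse the signs in every component whose sign differs from it. This map preserves $\beta^N$ piecewise and is at most $2^{bk_1}$-to-one.
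2. Reserve the lowest-labelled molecule in every occupied cell. From the others choose an ordered list of $k_0$ donors; there are at least $(N/2)^{k_0}$ choices. Move one donor into each empty cell of $\gamma$, with the exterior sign and at distance at least $d$ from the walls. For large $a$, each new state ranges over $\beta$-measure at least $a^3/4$.

The donors can be recognized in the final configuration as the sole occupants of the formerly empty cells. Their old states range over measure at most $N^{k_0}$. The second operation thus contributes a factor $p^{k_0}$, where $p=8/a^3$, to the comparison of initial and final measures.

After erasure, all cells within distance 4 of $\gamma$ are pure with the exterior sign. Elsewhere each component has been reversed as a whole or left alone. Removing a donor leaves its cell non-empty. Hence no new incorrect cell or interacting unlike pair is created, and $U$ falls by at least $U_\gamma$. The background is preserved, as one sees by making the changes in the hull first and then removing the donors singly. The result lies in $\mathcal R_{A_1}$.

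At most $2bn^{3/2}$ signs have changed. Each changes the third term of (3.14) by at most $8\lambda\delta^2$. The total is at most $16\lambda b\delta^2n^{3/2}\le n$, by the choice of $A_1$. So $\chi^2$ falls by at least $\lambda U_\gamma-n$.

Choose $\lambda$ with $2^be^{-\lambda}\le p<1$. Using (3.16) and summing over the $4^n$ specifications bounds the left side of (3.15) by $(4e)^np^{n/729}$. This proves the claim.

*Persistence.* There are at most $e^{5n}$ connected sets of $n$ cells containing a given cell. Every positive molecule lies in some hull. For large enough $a$, (3.15) therefore gives

$$\pi(\mathcal R_{A_1}\setminus\mathcal R_A\mid\mathcal R_{A_1})\le Ne^{-A},$$

$$\mathbb E_\pi(\text{fraction of positive molecules}\mid\mathcal R_{A_1})\le C_d\sum_{n\ge1}n^{3/2}e^{(5-\zeta)n}\le\tfrac1{100}.$$

Let $N\le e^{A/8}$ and $t\le e^{A/2}$, and start from $\pi(\cdot\mid\mathcal R_A)$. For small $\delta$, this law is at most $2\pi(\cdot\mid\mathcal R_{A_1})$.

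It satisfies step 1 with $s_0$ independent of $\delta$. Indeed, $\chi^2\le CN$, and $\mathcal R_A$ contains all allowed, entirely negative configurations with no empty cell. These have probability at least $e^{-CN}$ under $(\beta/N)^N$, as is seen by placing one molecule in each cell and the rest in the free volume. Here $C$ may depend on $a$ and $\lambda$.

Couple RMC to the stationary process that rejects moves leaving $\mathcal R_A$. By reversibility, the probability that they separate before time $t$ is at most

$$tN\,\frac{\pi(\mathcal R_{A_1}\setminus\mathcal R_A)}{\pi(\mathcal R_A)}\le2tN^2e^{-A}\le2e^{-A/4}.$$

In the stationary process, the fraction of positive molecules exceeds $1/4$ with probability at most $0.08$ at each time. With probability at least $0.84$, we therefore have $\bar\omega\le-1/2$ for at least half of $[0,t]$. At those times $|\Phi-z^*|^2\ge\delta^2/4$.

For small $\delta$, the left side of (3.1) is thus at least $\delta^2/8$ with probability at least $3/4$. Set $\varepsilon=\delta^2/8$. Then $A$ is of order $\varepsilon^{-2}$, and the condition $L/a\ge100A_1$ follows from $N\ge C\varepsilon^{-6}$. ∎

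In this example the residual of the second datum has magnitude at least $3\delta/2$ for half of the run, while its limiting magnitude is at most $\delta$. A long-lived excess in one goodness-of-fit value can thus be caused by the algorithm.

## 4. Conclusions

RMC with a fixed fraction of jumps gives a two-sided check of consistency between diffraction data and PRDFs. Its fitted curves approach a limit independent of the start. Squared accuracy $\varepsilon$ takes $\exp\Theta(\varepsilon^{-2})$ sweeps in the worst case, and the upper bound does not grow with the box. The residual then either establishes an approximate realization or excludes all liquids of a prescribed excess entropy.

These are worst-case results. The constants have not been optimized and do not certify runs of customary length, and we have not reanalysed the water data of [1]. The example proving optimality is a constructed two-state fluid, so real liquids may converge much faster. Small-step RMC without jumps, hard cut-offs larger than (2.1) permits, and the best exponent of $N$ in (3.1) remain to be treated.
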